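\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\AK}{\operatorname{AK}}

\newcommand{\smallgraph}[2]{%
\begin{tikzpicture}[every node/.style={inner sep=2pt}]
\node (v0) at (0,1.1) {$0$};
\node (v1) at (1.1,1.1) {$1$};
\node (v2) at (0,0) {$2$};
\node (v3) at (1.1,0) {$3$};
\draw[thick] #2;
\node at (0.55,-0.6) {$#1$};
\end{tikzpicture}}

\title{A short proof of the Tran--Xu bound for the\\ Erd\H{o}s--Frankl--Pach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

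\begin{abstract}
The Erd\H{o}s--Frankl--Pach problem asks how large a \((d+1)\)-uniform family on
\(n\) points can be if its VC-dimension is at most \(d\). Tran and Xu recently
gave a recursive lower bound that exceeds the Ahlswede--Khachatrian value
\(\binom{n-1}{d}+\binom{n-4}{d-2}\) for every \(d\ge3\). The known proofs of
their full bound rest on lists of patterns and tables of certificates.

We prove the same bound with a different family, described by three trees on four
vertices. Its VC-dimension is bounded in less than a page, without a table, and
one argument covers all \(d\ge3\).
\end{abstract}

\section{Introduction}

The \emph{trace} of a family \(\cF\) on a set \(S\) is
\(\Tr_{\cF}(S)=\{F\cap S:F\in\cF\}\). We say that \(\cF\) \emph{shatters} \(S\)
when this trace contains every subset of \(S\), and the \emph{VC-dimension}
\(\VC(\cF)\) is the maximum cardinality of a shattered set. By the Sauer--Shelah
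theorem~\cite{Sauer,Shelah,VC}, the largest families on \(n\) points with
VC-dimension at most \(d\) have exactly \(\sum_{i=0}^d\binom ni\) members.

The corresponding problem for uniform families goes back to
Erd\H{o}s~\cite{Erdos} and to Frankl and Pach~\cite{FP}. Write \(M_d(n)\) for the
largest possible size of a family \(\cF\subseteq\binom{[n]}{d+1}\) satisfying
\(\VC(\cF)\le d\).

\begin{ques}[Erd\H{o}s--Frankl--Pach]
What is \(M_d(n)\) when \(d\ge2\) and \(n\ge2d+2\)?
\end{ques}

Frankl and Pach~\cite{FP} showed that \(M_d(n)\le\binom nd\). This was improved
in~\cite{MZ,GXYZZ,CXYZ}, and Yang and Yu~\cite{YY} obtained
\(M_d(n)\le\binom{n-1}{d}+O_d(n^{d-2})\). The main term here is the size of a
star, which was originally conjectured to be extremal for large \(n\). Ahlswede
and Khachatrian~\cite{AK} found a larger family, with
\[
        \AK_d(n):=\binom{n-1}{d}+\binom{n-4}{d-2}
\]
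members, and Mubayi and Zhao~\cite{MZ} conjectured that \(M_d(n)=\AK_d(n)\) for
large \(n\). Wang, Xu and Zhang~\cite{WXZ} confirmed this for \(d=2\). For every
\(d\ge3\) it was disproved independently by Zhao and Ge~\cite{ZG1} and by Tran
and Xu~\cite{TX}. The subject of this note is the theorem of Tran and Xu.

\begin{theorem}[Tran--Xu~\cite{TX}]\label{thm:main}
\leavevmode
\begin{itemize}
\item[\rm(i)] If \(n\ge6\), then \(M_3(n)\ge\binom{n-1}{3}+n-3\).
\item[\rm(ii)] If \(d\ge4\) and \(n\ge2d\), then
\[
M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}+\binom{n-6}{d-3}+2M_{d-4}(n-6).
\]
\end{itemize}
\end{theorem}

The proof in~\cite{TX} lists \(37\) subsets of a six-point core. It supplies a
table of certificates for \(35\) of them, each to be checked against the list,
and then treats four further patterns separately. The argument of Zhao and
Ge~\cite{ZG1} needs no table and gives \(M_d(n)\ge\AK_d(n)+M_{d-3}(n-5)\). This
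implies~(i), but it does not supply the last term of~(ii). In a later
paper~\cite[Section~3]{ZG2}, they proved that
\begin{equation}\label{eq:ZG}
        M_d(n)\ge\AK_d(n)+M_{d-3}(n-5)+2M_{d-4}(n-6)
\end{equation}
for \(d\ge4\) and \(n\ge d+3\). This implies~(ii), and its proof again uses
tables of certificates on a six-point core.

We give a self-contained proof of Theorem~\ref{thm:main} in which the tables are
replaced by a picture of four graphs. The idea is to sort the members of a family
by their intersection with a fixed four-point set \(K\). A star centred in \(K\)
uses one singleton, three pairs, three triples and \(K\) itself, and the three
pairs form a spanning tree of \(K\). Using the fourth triple as well raises the
count to \(\AK_d(n)\). We let the tree depend on which of two marked points a set
contains. This leaves room to use all six pairs when both marked points are
present, provided that two of the triples are thinned out. We gain three blocks
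of \(\binom{n-6}{d-3}\) sets and cut two such blocks down to size
\(M_{d-4}(n-6)\), which accounts for the last two terms in~(ii).

The plan of filling two positions of a six-point core with a lower-dimensional
family, and of using the traces which that family misses, is due to Tran and
Xu~\cite{TX}. A recursive insertion of this kind also appears in~\cite{ZG1}. Our
contribution is the choice of the family and the resulting verification.

\section{Proof of Theorem~\ref{thm:main}}

We prove (i) and (ii) together. Call \(T\subseteq F\) \emph{missing on \(F\)} if
\(T\notin\Tr_{\cF}(F)\). As in earlier work, we start from a standard
observation.

\begin{fact}\label{fact:missing}
If \(\cF\) is \((d+1)\)-uniform and some set is missing on each member of
\(\cF\), then \(\VC(\cF)\le d\).
\end{fact}

\begin{proof}
Otherwise \(\cF\) shatters a \((d+1)\)-set \(S\). Some member contains \(S\), so
\(S\) is itself a member, and nothing is missing on it.
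\end{proof}

Take the ground set to be the disjoint union of \(K=\{0,1,2,3\}\), two marked
points \(x_1,x_2\), and a set \(U\) of size \(n-6\). We abbreviate \(\{i,j\}\) to
\(ij\). To each \(P\subseteq\{x_1,x_2\}\) assign a graph \(G_P\) on \(K\):
\begin{center}
\smallgraph{G_{\emptyset}}{(v2)--(v0)--(v1)--(v3)}\hspace{3.5em}
\smallgraph{G_{\{x_1\}}}{(v1)--(v0) (v1)--(v2) (v1)--(v3)}\hspace{3.5em}
\smallgraph{G_{\{x_2\}}}{(v2)--(v0) (v2)--(v1) (v2)--(v3)}\hspace{3.5em}
\smallgraph{G_{\{x_1,x_2\}}}{(v0)--(v1) (v0)--(v2) (v0)--(v3) (v1)--(v2) (v1)--(v3) (v2)--(v3)}
\end{center}
Thus \(G_\emptyset\) is the path with edges \(02,01,13\), the graph
\(G_{\{x_i\}}\) is the star with centre \(i\), and \(G_{\{x_1,x_2\}}\) is
complete.

For \(d\ge4\), fix \(\cH\subseteq\binom{U}{d-3}\) with \(\VC(\cH)\le d-4\) and
\(|\cH|=M_{d-4}(n-6)\). For \(d=3\), let \(\cH\) be the empty family, which
shatters no set at all. In both cases \(\cH\) shatters no set of size \(d-3\).

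Write each \((d+1)\)-set as \(F=A\cup P\cup X\), where \(A\subseteq K\),
\(P\subseteq\{x_1,x_2\}\) and \(X\subseteq U\). Let \(\cF\) consist of those
\(F\) for which
\[
        A=\{0\},\qquad\text{or}\qquad A\text{ is an edge of }G_P,
        \qquad\text{or}\qquad |A|\ge3,
\]
subject to one restriction:
\begin{equation}\label{eq:restriction}
\text{if }A=K\setminus\{i\}\text{ and }P=\{x_i\}\text{ for some }i\in\{1,2\},
\text{ then }X\in\cH.
\end{equation}

Put \(N=n-4\) and \(b=\binom{n-6}{d-3}\). Each of the three trees has three edges
and the complete graph has three more. Hence the numbers of members with
\(|A|=1,2,3,4\) are
\[
\binom Nd,\qquad 3\binom{N}{d-1}+3b,\qquad
4\binom{N}{d-2}-2(b-|\cH|),\qquad \binom{N}{d-3}.
\]
Since \(\sum_{j=0}^3\binom3j\binom{N}{d-j}=\binom{n-1}{d}\), we get
\[
|\cF|=\binom{n-1}{d}+\binom{n-4}{d-2}+\binom{n-6}{d-3}+2|\cH|.
\]
This is the bound in~(i) when \(d=3\), and the bound in~(ii) when \(d\ge4\). The
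next proposition therefore completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:VC}
The family \(\cF\) has VC-dimension at most \(d\).
\end{prop}

\begin{proof}
Let \(F=A\cup P\cup X\in\cF\), and put \(Z=P\cup X\). By
Fact~\ref{fact:missing}, it is enough to find a set \(T\) that is missing on
\(F\). In each case we name \(T\) and derive a contradiction from the existence
of \(F'=A'\cup P'\cup X'\in\cF\) with \(F'\cap F=T\). Throughout, we use that
either \(A'=\{0\}\) or \(|A'|\ge2\).

\medskip\noindent\textbf{Case 1: \(|A|\ne2\).}
\begin{itemize}
\item[(a)] If \(A=\{0\}\), take \(T=Z\). Then \(0\notin A'\), so
\(|F'|\ge2+|Z|=d+2\).

\item[(b)] If \(0\in A\) and \(|A|\ge3\), take \(T=\emptyset\). The set \(A\)
meets \(\{0\}\) and every pair in \(K\), so it meets \(A'\).

\item[(c)] If \(A=\{1,2,3\}\), take \(T=\{3\}\cup X\). Then \(A'=03\). This edge
lies in none of the three trees, so \(P'=\{x_1,x_2\}\). As \(T\) contains no
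marked point, \(P=\emptyset\), and so \(|F'|\ge4+|X|=d+2\).
\end{itemize}

\noindent\textbf{Case 2: \(|A|=2\) and \(G_P\) is a tree.}
Here \(|Z|=d-1\). So if \(Z\subseteq F'\) and \(A'\ne\{0\}\), then
\(F'=A'\cup Z\) and \(A'\) is an edge of the same tree \(G_P\).
\begin{itemize}
\item[(a)] If \(A\) contains a leaf \(v\ne0\) of \(G_P\), take
\(T=\{v\}\cup Z\). Then \(A'\) is an edge at \(v\), so \(A'=A\) and
\(F'\cap F=F\ne T\).

\item[(b)] Otherwise \(A\) is the middle edge \(01\) of the path, or the edge
\(0i\) of the star with centre \(i\). Take \(T=Z\). Then \(A'\) is an edge of
\(G_P\) disjoint from \(A\), but \(A\) meets every edge of \(G_P\).
\end{itemize}

\noindent\textbf{Case 3: \(|A|=2\) and \(P=\{x_1,x_2\}\).}
\begin{itemize}
\item[(a)] Suppose that \(0\in A\). Then \(K\setminus A\) is \(12\), \(23\) or
\(13\), which is a non-edge of \(G_Q\) for \(Q=\emptyset\), \(\{x_1\}\) or
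\(\{x_2\}\), respectively. Take \(T=Q\). Then \(P'=Q\) and \(A'=K\setminus A\),
so \(F'\notin\cF\).

\item[(b)] Suppose that \(0\notin A\), and write \(A=\{i,v\}\) with
\(i\in\{1,2\}\). Since \(|X|=d-3\), some \(Y\subseteq X\) is not in
\(\Tr_{\cH}(X)\). Take \(T=\{v,x_i\}\cup Y\). Then \(P'=\{x_i\}\), and \(A'\)
contains \(v\ne0\) but not \(i\). Every edge of \(G_{\{x_i\}}\) contains \(i\),
so \(A'=K\setminus\{i\}\). Now \eqref{eq:restriction} gives \(X'\in\cH\), and
\(X'\cap X=Y\) contradicts the choice of \(Y\).\qedhere
\end{itemize}
\end{proof}

\section{Some remarks}

The proof shows how the three trees were chosen. The two stars serve Case~3(b),
where a set that avoids the centre of a star cannot use any of its edges. Both
stars contain the edge \(12\), so Case~3(a) calls for a third tree without
\(12\). Case~1(c) requires this tree to omit \(03\) as well. The four remaining
edges form a cycle, and deleting one of its two edges at the vertex \(3\) leaves
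a path for which Case~2 works.

Our core \(K\cup\{x_1,x_2\}\) has six points, as does the one in~\cite{TX}, but
the two systems of patterns are not isomorphic. Each has a unique one-point
pattern. That point lies in two of the two-point patterns in~\cite{TX}, and in
four of them here.

We do not recover the stronger inequality~\eqref{eq:ZG} of Zhao and Ge, in which
the star term \(\binom{n-6}{d-3}\) is replaced by \(M_{d-3}(n-5)\). It would be
interesting to know whether a similar choice of trees proves it. Nor does our
argument bear on the conjecture of Tran and Xu~\cite{TX} that
Theorem~\ref{thm:main}(i) is sharp for large \(n\).

\end{document}
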